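# Algebraic hearts for acyclic quivers: a counterexample and the sharp theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Otani and Wu state that every stability condition on the derived category of a finite connected acyclic quiver has an algebraic heart after a rotation of phases. This statement is false, and we give an explicit counterexample with four vertices. We prove that it holds exactly when the quiver is Dynkin, is Euclidean, or has at most three vertices. The proof in these cases is short and uses only the Euler form and the Harder–Narasimhan filtration of one injective module. We also prove a weaker statement, valid for all acyclic quivers, which still implies that the space of stability conditions is connected.

## 1. Introduction

Let $k$ be an algebraically closed field, let $Q$ be a finite connected acyclic quiver with $n$ vertices, and let $\mathcal D=D^b(\operatorname{mod}kQ)$. As in [OW], all stability conditions satisfy the support property. A heart is *algebraic* if it has finite length and finitely many simple objects.

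The main theorem of Otani and Wu [OW, Theorem 1.1] asserts that every stability condition $\sigma=(Z,\mathcal P)$ on $\mathcal D$ has the following property.

> $(*)$ There is $\theta\in\mathbb R$ such that the heart $\mathcal P(\theta,\theta+1]$ is algebraic.

**This assertion is false, so it cannot be proved at its stated strength.** We determine exactly when it holds and give a simple proof in that range.

### Previous results

Property $(*)$ is equivalent to the set of phases not being dense [QW, Lemma 3.1]. It is known for all stability conditions in these cases:

- Dynkin quivers, where every heart is algebraic [KV];
- Euclidean quivers, by the description of phases in [DHKK, Corollary 3.15];
- quivers with two vertices [M, DK1].

For every wild quiver, [DHKK, Proposition 3.32] constructs stability conditions whose phases are dense in an arc. As noted in [DK2], those examples still have a gap, so they satisfy $(*)$.

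The general argument in [OW] uses Kac's theorem and the geometry of the imaginary cone. Remark 3.2 identifies a step that fails.

### New results

**Theorem A.** *The quiver $1\Rrightarrow2\to3\Rrightarrow4$, where $\Rrightarrow$ denotes three parallel arrows, has a stability condition that does not satisfy $(*)$.*

**Theorem B.** *Every stability condition on $\mathcal D$ satisfies $(*)$ if and only if $Q$ is Dynkin, $Q$ is Euclidean, or $n\le3$.*

**Theorem C.** *Let $Q$ be any finite connected acyclic quiver, and let $\sigma=(Z,\mathcal P)$ be a stability condition on $\mathcal D$.*

1. *For every $\theta$ outside finitely many cosets of $\mathbb Z$, there are $\eta>0$ and an algebraic heart $\mathcal H$ with*
$$\mathcal P(\theta-\eta,\theta+\eta]\subset\mathcal H\subset\mathcal P(\theta-1+\eta,\theta+1-\eta].$$
2. *After a rotation, $\sigma$ can be joined to a stability condition satisfying $(*)$ by a path along which the heart and $\operatorname{Im}Z$ are constant.*
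3. *The space $\operatorname{Stab}(\mathcal D)$ is connected.*

The new parts of Theorem B are the proof for wild quivers with three vertices and the whole "only if" direction. The "if" direction is proved from the definitions in Lemma 2.1 and Section 4. It uses no root systems, no form of Kac's theorem, and no result of [OW].

Two consequences are drawn from the main theorem in [OW]. The first is connectedness, which Theorem C now proves independently. The second is that every $\sigma$ admits a full $\sigma$-exceptional collection [OW, Theorem 1.3]. This fails for every wild $Q$ with $n\ge4$. Indeed, such a collection generates an algebraic heart [M] which is contained in, and hence equal to, some $\mathcal P(\theta,\theta+1]$.

### Sources of ideas

Using Kronecker subcategories to produce dense arcs comes from [DHKK], and direct sums of Kronecker categories are studied in [DK2]. Lemma 5.1 is an easy case of gluing in the sense of [CP]. Lemma 4.1 and the filtration in Section 6 follow the description of aisles by wide subcategories and Ext-injectives in [SvR]. Varying $\operatorname{Re}Z$ on a fixed heart is a technique of [Ba] and [Li].

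## 2. Conventions and the gap criterion

A *module* is a finite-dimensional representation of $Q$. Since $kQ$ is hereditary, every object of $\mathcal D$ is the direct sum of its shifted cohomology modules. A module $X$ is *rigid* if $\operatorname{Ext}^1(X,X)=0$.

Write $\operatorname{Hom}^\bullet(X,Y)=\bigoplus_p\operatorname{Hom}(X,Y[p])$. The Euler form $\chi$ on $K_0(\mathcal D)\otimes\mathbb R=\mathbb R^n$ is nondegenerate. Put $q(x)=\chi(x,x)$.

We use the standard properties of stability conditions from [B1], and abbreviate Harder–Narasimhan to HN. Each object $X$ has a truncation triangle
$$X^{>t}\to X\to X^{\le t},\qquad X^{>t}\in\mathcal P(>t),\quad X^{\le t}\in\mathcal P(\le t).$$
Both subcategories are closed under extensions and direct summands. A *rotation* translates all phases by a constant and rotates $Z$ accordingly.

Let $\operatorname{Ph}(\sigma)=\{\phi:\mathcal P(\phi)\ne0\}$. This set is countable and invariant under integer translations.

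The support property says that $\|[E]\|\le C|Z(E)|$ for all semistable $E$. Since $K_0(\mathcal D)$ is a lattice, there is $c_0>0$ with $|Z(E)|\ge c_0$ for all semistable $E$. Thus each abelian category $\mathcal P(\phi)$ has finite length, and every phase is the phase of a stable object. A stable object has endomorphism ring $k$, so it is a shift of a module.

**Lemma 2.1** (cf. [QW]). *Property $(*)$ holds if and only if $\operatorname{Ph}(\sigma)$ is not dense in $\mathbb R$.*

*Proof.* Suppose $\mathcal P(\theta,\theta+1]$ is algebraic. Let $\theta'>\theta$ be the least HN phase of its finitely many simple objects. The whole heart lies in $\mathcal P(\ge\theta')$, so there is no phase in $(\theta,\theta')$.

Conversely, rotate so that there is no phase in $[-\eta,\eta]$, where $0<\eta<1/2$. Every nonzero $E\in\mathcal P(0,1]$ then has $\operatorname{Im}Z(E)\ge c_0\sin\pi\eta$. Since $\operatorname{Im}Z$ is additive, this heart has finite length. The classes of its simple objects form a basis of $K_0(\mathcal D)$, so there are $n$ of them. ∎

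## 3. The counterexample

Let $K_m$ be the quiver with $m$ arrows from vertex 1 to vertex 2. Let $\kappa_m$ be the stability condition with heart $\operatorname{mod}kK_m$ and central charge
$$Z_\kappa(a,b)=3(b-a)+i(a+b).$$
It has the support property because $|Z_\kappa(a,b)|\ge a+b$.

**Lemma 3.1.** *For $m\ge3$, the phases of $\kappa_m$ are dense in $[1/4,3/4]$.*

*Proof.* The phase of $(a,b)$ is a continuous, strictly increasing function of $r=a/b$. It equals $1/4$ at $r=1/2$ and $3/4$ at $r=2$. So it suffices to find a semistable module of each dimension $(a,b)$ with $1/2\le r\le2$.

A destabilizing submodule has dimension $(a',b')$ with $a'>rb'$. The quotient then has dimension $(a'',b'')$ with $a''<rb''$. In particular $a',b''>0$, and
$$a'a''+b'b''<(r+r^{-1})\,a'b''<m\,a'b''.$$
Consider representations on $(k^a,k^b)$ together with a subrepresentation of dimension $(a',b')$. They form a vector bundle over a product of two Grassmannians, of total dimension
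$$a'a''+b'b''+m(ab-a'b'')<mab.$$
The space of all representations has dimension $mab$, and there are finitely many choices of $(a',b')$. Hence a general representation is semistable. ∎

**Proof of Theorem A.** Let $\mathcal D'$ and $\mathcal D''$ consist of the objects with cohomology supported on $\{1,2\}$ and on $\{3,4\}$, respectively. Each is a copy of $D^b(\operatorname{mod}kK_3)$. Let $\mathcal P'$ and $\mathcal P''$ be the slicings of $\kappa_3$ on these copies. Define
$$Z(d_1,d_2,d_3,d_4)=Z_\kappa(d_1,d_2)-iZ_\kappa(d_3,d_4),\qquad
\mathcal P(\phi)=\mathcal P'(\phi)\oplus\mathcal P''(\phi-\tfrac32).$$
We check that this is a stability condition.

*Charges and shifts.* These two axioms hold because $-i=e^{3\pi i/2}$ and because $\mathcal P'$ and $\mathcal P''$ are slicings.

*Hom vanishing.* This is known within $\mathcal D'$ and within $\mathcal D''$. Let $M'\in\mathcal D'$ and $M''\in\mathcal D''$ be semistable modules. Their phases lie in $(0,1)$ and $(3/2,5/2)$, respectively. The only Hom or Ext group between them, in either direction, that can be nonzero is $\operatorname{Hom}(M',M''[1])$. These morphisms increase the phase, as required.

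*HN filtrations.* Every module $M$ has an exact sequence $0\to M''\to M\to M'\to0$ with $M''\in\mathcal D''$ and $M'\in\mathcal D'$. All HN phases of $M''$ exceed all HN phases of $M'$. So the two filtrations concatenate to an HN filtration of $M$. Shifts and direct sums give HN filtrations of all objects.

*Support property.* If $E=E'\oplus E''\in\mathcal P(\phi)$, then
$$|Z(E)|=|Z(E')|+|Z(E'')|\ge\|[E]\|_1.$$

By Lemma 3.1, the phases are dense in
$$\big([\tfrac14,\tfrac34]\cup[\tfrac74,\tfrac94]\big)+\mathbb Z=\mathbb R.$$
By Lemma 2.1, no heart $\mathcal P(\theta,\theta+1]$ is algebraic. ∎

**Remark 3.2.** The proof in [OW] considers the nonzero vectors $x$ of the closed positive imaginary cone that satisfy $|Z(x)|\ge\varepsilon_\sigma\|x\|$, where $\varepsilon_\sigma$ is a support constant. Lemma 4.11(1) there asserts that each connected component $A$ of this set has $Z(A)\cap-Z(A)=\emptyset$. This would follow if $A$ were convex, but connectedness is not enough.

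In our example, take the $\ell^1$ norm and any $\varepsilon_\sigma<1$. Consider the polygonal path through the imaginary roots
$$(2,1,0,0),\quad(1,2,0,0),\quad(0,0,2,1),\quad(0,0,1,2).$$
Their central charges are $-3+3i$, $3+3i$, $3+3i$ and $3-3i$. The path lies in the positive imaginary cone, which is convex, and $|Z(x)|\ge3=\|x\|_1$ along it. So it lies in one component $A$, yet its endpoints have opposite central charges.

## 4. Proof of Theorem B: the positive cases

Fix a stability condition $\sigma$. Let $I$ be the direct sum of the indecomposable injective modules. For $t\in\mathbb R$, let $\mathcal W_t$ be the category of modules $X$ with $\operatorname{Hom}^\bullet(X,I^{\le t})=0$. Equivalently, the map $\operatorname{Hom}^\bullet(X,I^{>t})\to\operatorname{Hom}^\bullet(X,I)$ is bijective.

**Lemma 4.1.** *Put $J=I^{>t}$.*

1. *The object $J$ is a rigid module, and $\mathcal W_t$ contains every module in $\mathcal P(>t)$.*
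2. *Every $X\in\mathcal W_t$ has an exact sequence $0\to X\to J^0\to J^1\to0$ with $J^0,J^1\in\operatorname{add}J$.*

*Proof.* (1) For every $X\in\mathcal P(>t)$, the truncation map $u:J\to I$ induces a bijection
$$\operatorname{Hom}(X,J)\cong\operatorname{Hom}(X,I).\tag{4.1}$$
Suppose $Y$ is a nonzero module and $Y[p]$ is a summand of $J$. Then (4.1) gives $\operatorname{Hom}(Y[p],I)\ne0$, so $p=0$ because $I$ is injective. Thus $J$ is a module.

Let $X\in\mathcal P(>t)$ be a module, and let $0\to J\to Y\to X\to0$ be exact. Then $Y\in\mathcal P(>t)$. The map $u$ extends to $Y\to I$, which lifts by (4.1) to a map $r:Y\to J$. Since $u\circ r|_J=u$, (4.1) gives $r|_J=\mathrm{id}$. Hence $\operatorname{Ext}^1(X,J)=0$. Together with (4.1), this gives $X\in\mathcal W_t$. Taking $X=J$ shows that $J$ is rigid.

(2) An embedding $X\to I^{\oplus a}$ lifts to an embedding $X\to J^{\oplus a}$. Its cokernel $X_1$ lies in $\mathcal W_t$. Repeating this gives an exact sequence $0\to X_1\to J^{\oplus b}\to X_2\to0$ with $X_2\in\mathcal W_t$.

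We have $\operatorname{Ext}^1(X_2,J)=0$, and $X_1$ is a quotient of $J^{\oplus a}$. Heredity gives $\operatorname{Ext}^1(X_2,X_1)=0$. So the last sequence splits and $X_1\in\operatorname{add}J$. ∎

Let $S$ be the set of phases of stable *modules*, so that $\operatorname{Ph}(\sigma)=S+\mathbb Z$. The set $S$ is bounded, because every nonzero module $E$ admits nonzero maps $kQ\to E$ and $E\to I$. Let $S'$ be the compact set of accumulation points of $S$.

**Lemma 4.2.** *For each $t\in S'$ there are stable modules $E_1,E_2,\dots$ whose phases are distinct, differ from $t$, and tend to $t$, such that $[E_j]/\|[E_j]\|$ converges to a vector $v$ with*
$$q(v)\le0,\qquad Z(v)\in\mathbb R_{>0}\,e^{i\pi t}.$$

*Proof.* Choose stable modules with such phases, and pass to a subsequence on which the unit vectors converge. The classes $[E_j]$ are eventually distinct, so their norms tend to infinity. Since $q(E_j)\le\dim\operatorname{End}E_j=1$, we get $q(v)\le0$. The support property gives $Z(v)\ne0$, and its argument is $\pi t$ by continuity. ∎

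**Proof of the "if" direction.** Suppose $(*)$ fails. Then $S+\mathbb Z$ is dense by Lemma 2.1. Since $S$ is bounded,
$$S'+\mathbb Z=\mathbb R.\tag{4.2}$$

If $Q$ is Dynkin or Euclidean, the set $\{q\le0\}$ is zero or a line. By Lemma 4.2, $S'$ then lies in a single coset of $\mathbb Z$, contradicting (4.2). It remains to prove that $n\ge4$.

The integer translates of $S'$ form a locally finite cover of $\mathbb R$ by compact sets. Since $\mathbb R$ is connected, two of them meet. After a rotation we may therefore assume that $0\in S'$ and $-m\in S'$ for some integer $m\ge1$.

Choose $0<\varepsilon<1/2$ so that $I$ has no nonzero HN phase in $[-\varepsilon,\varepsilon]$. Put $J=I^{>-\varepsilon}$ and $J'=I^{>\varepsilon}$. Both are modules, and there is a triangle
$$J'\to J\to N,\qquad N\in\mathcal P(0).$$

Apply Lemma 4.2 at $0$ and at $-m$ to get sequences $E_j$ and $F_j$. We may assume that all their phases are within $\varepsilon$ of the respective limits. Let $w$ be the limit vector of the $F_j$, and let $\Pi$ be the real span of the classes $[F_j]$. Then $w\in\Pi$ and $\dim\Pi\ge2$. Both $F_j$ and $F_j[1]$ have phase less than $\varepsilon$, so
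$$\chi(X,\Pi)=0\quad\text{for every module }X\in\mathcal P(>\varepsilon).\tag{4.3}$$

By Lemma 4.1, $[E_1]$ and $[E_2]$ are linear combinations of classes of summands of $J$. Hence $J$ has summands $X_1,X_2$ whose central charges are linearly independent over $\mathbb R$. In particular $J\notin\mathcal P(0)$, so $J'\ne0$.

*Case $N=0$.* Here $J=J'$, so (4.3) applies to $X_1$ and $X_2$. Nondegeneracy of $\chi$ gives $n\ge2+\dim\Pi\ge4$.

*Case $N\ne0$.* By Lemma 4.1, $J'$ lies in both $\mathcal W_\varepsilon$ and $\mathcal W_{-\varepsilon}$. The triangle $N\to I^{\le\varepsilon}\to I^{\le-\varepsilon}$ therefore gives $\operatorname{Hom}^\bullet(J',N)=0$. Consequently
$$\operatorname{Hom}(N,N[p])\cong\operatorname{Hom}(J,N[p]).$$
For $p>0$ this group vanishes, because $\operatorname{Hom}(J,J[p])=0=\operatorname{Hom}(J,J'[p+1])$. For $p<0$ it vanishes because $N$ is semistable. Thus $q(N)>0$.

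Since $w\ne0$ and $q(w)\le0$, the vectors $w$ and $[N]$ are independent. Their central charges are real, while $Z(F_1)$ is not. So $w$, $[N]$ and $[F_1]$ are independent. All three lie in the hyperplane $\chi(J',-)=0$. Hence $n\ge4$. ∎

## 5. Proof of Theorem B: all other quivers

We find two semiorthogonal wild Kronecker subcategories and repeat the construction of Section 3. In a semiorthogonal decomposition $\langle\mathcal D_1,\dots,\mathcal D_r\rangle$, our convention is that $\operatorname{Hom}^\bullet(\mathcal D_j,\mathcal D_i)=0$ for $j>i$.

**Lemma 5.1.** *Let $\mathcal D=\langle\mathcal D_1,\dots,\mathcal D_r\rangle$, and let $\sigma_i=(Z_i,\mathcal P_i)$ be stability conditions on the $\mathcal D_i$ satisfying $(*)$. Then $\mathcal D$ has a stability condition whose set of phases is $\bigcup_i\operatorname{Ph}(\sigma_i)$.*

*Proof.* By $(*)$, each $\sigma_i$ has a rotated heart generated under extensions by finitely many objects. The space $\operatorname{Hom}^\bullet$ between any two of these objects is finite-dimensional. So there is $d>0$ such that $\operatorname{Hom}(\mathcal P_i(\phi),\mathcal P_j(\psi))=0$ whenever $\psi\le\phi-d$.

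Choose an even integer $L\ge d+1$, and replace $\mathcal P_j(\phi)$ by $\mathcal P_j(\phi-jL)$ for each $j$. This changes neither $Z_j$ nor $\operatorname{Ph}(\sigma_j)$. Together with semiorthogonality, it gives
$$\operatorname{Hom}(\mathcal P_i(\phi),\mathcal P_j(\psi))=0\qquad\text{for }i\ne j\text{ and }\psi\le\phi+1.\tag{5.1}$$

Put $Z=\bigoplus_i Z_i$ and $\mathcal P(\phi)=\bigoplus_i\mathcal P_i(\phi)$. The charge and shift axioms are clear, and (5.1) gives Hom vanishing. The support property holds because $|Z|$ is additive on $\mathcal P(\phi)$.

To construct an HN filtration, refine the semiorthogonal filtration of an object by the HN filtrations in each $\mathcal D_i$. Suppose a factor $A$ is immediately followed by a factor $B$ of greater or equal phase. Then they belong to different $\mathcal D_i$, so $\operatorname{Hom}(B,A[1])=0$ by (5.1), and their extension splits. We may therefore interchange them. Finitely many interchanges make the phases nonincreasing, without changing the order within any $\mathcal D_i$. Factors of equal phase then combine into direct sums, again by (5.1). ∎

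We use the following classical facts. An *exceptional* module is an indecomposable rigid module. Its endomorphism ring is $k$ [HR].

**(P) Perpendicular categories** [HR, GL, CB]. Let $\mathcal T\subset\mathcal D$ be the thick subcategory generated by a rigid module or by an exceptional sequence. Then $\mathcal D=\langle\mathcal T^\perp,\mathcal T\rangle=\langle\mathcal T,{}^\perp\mathcal T\rangle$. In each of $\mathcal T$, $\mathcal T^\perp$ and ${}^\perp\mathcal T$, the modules form an abelian subcategory closed under kernels, cokernels and extensions. It is equivalent to the module category of an acyclic quiver, and its bounded derived category is the given thick subcategory.

**(R) Regular modules** [R1, R2]. Let $Q$ be connected and wild. Its regular Auslander–Reiten components have shape $\mathbb ZA_\infty$. The modules on their boundaries are called *quasi-simple*. The almost split sequence ending in a quasi-simple module has indecomposable middle term. If $n\ge3$, there is a regular tilting module.

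**(S) Strauss's theorem** [S]. Let $Q$ be connected and wild with $n\ge3$, and let $G$ be a quasi-simple exceptional module. Then the quiver of $G^\perp$ is connected and wild, with $n-1$ vertices.

Write $\tau$ for the Auslander–Reiten translation and $\Phi$ for the Coxeter transformation. Recall that $\Phi$ preserves $\chi$ and that $\chi(y,\Phi x)=-\chi(x,y)$.

**Lemma 5.2.** *Let $Q$ be connected and wild with $n\ge3$. For every indecomposable module $M$ there is a quasi-simple exceptional module $Y$ with $|\chi(Y,M)|\ge3$.*

*Proof.* We first recall why the classes of quasi-simple exceptional modules span $\mathbb R^n$. Let $X$ be a regular exceptional module of quasi-length $r\ge2$. There are a proper monomorphism $X'\to X$ and an epimorphism $X\to\tau^{-1}X'$, where $X'$ has quasi-length $r-1$. Since $\operatorname{End}X=k$, we have $\operatorname{Hom}(\tau^{-1}X',X')=0$. The Auslander–Reiten formula shows that $X'$ is exceptional.

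By induction, the quasi-socle $Y$ of $X$ is exceptional, and $[X]=\sum_{j=0}^{r-1}[\tau^{-j}Y]$. Applying this to the summands of a regular tilting module proves the spanning claim.

Now suppose that $|\chi(Y,M)|\le2$ for all quasi-simple exceptional $Y$. These modules are permuted by $\tau$, so $|\chi(Y,\Phi^j[M])|\le2$ for all such $Y$ and all $j\in\mathbb Z$. By the spanning claim, the $\Phi$-orbit of $[M]$ is bounded. Hence $\Phi^p[M]=[M]$ for some $p\ge1$.

Since $Q$ is not Dynkin, $M$ is not both preprojective and preinjective. So for one choice of sign, the $\Phi$-invariant vector $x=\sum_{j=0}^{p-1}\Phi^{\pm j}[M]$ is the class of a nonzero module. It satisfies $\chi(x,y)+\chi(y,x)=0$ for all $y$. A connected quiver with a nonzero nonnegative radical vector is Euclidean, which is a contradiction. ∎

**Proof of the "only if" direction.** Let $Q$ be wild with $n\ge4$. Choose a quasi-simple exceptional module $G_1$, with almost split sequence
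$$0\to\tau G_1\to M\to G_1\to0.$$
The module $M$ is indecomposable. We have $\operatorname{Hom}(G_1,\tau G_1)=0=\operatorname{Ext}^1(G_1,G_1)$. The connecting map $\operatorname{End}G_1\to\operatorname{Ext}^1(G_1,\tau G_1)$ is a nonzero map between one-dimensional spaces. Thus $M\in G_1^\perp$.

For $Y\in G_1^\perp$ we have $\chi(Y,\tau G_1)=-\chi(G_1,Y)=0$, so $\chi(Y,G_1)=\chi(Y,M)$. By (S), Lemma 5.2 applies inside $G_1^\perp$. It gives an exceptional module $G_2$, quasi-simple in $G_1^\perp$, with $|\chi(G_2,G_1)|\ge3$.

The quadratic form of $\langle G_2,G_1\rangle$ is $x^2+y^2+\chi(G_2,G_1)xy$, which is indefinite. By (P), this subcategory is $D^b(\operatorname{mod}kK_m)$ for some $m\ge3$.

Continue taking perpendicular categories of quasi-simple exceptional modules until two vertices remain. By (S), the remaining quiver is $K_{m'}$ with $m'\ge3$. We obtain
$$\mathcal D=\big\langle D^b(\operatorname{mod}kK_{m'}),\ \langle G_{n-2}\rangle,\dots,\langle G_3\rangle,\ D^b(\operatorname{mod}kK_m)\big\rangle,$$
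with no middle terms when $n=4$.

Put $\kappa_{m'}$ on the first term and the rotation of $\kappa_m$ by $1/2$ on the last. Put any stability conditions on the middle terms, which are copies of $D^b(\operatorname{mod}k)$. Lemmas 3.1 and 5.1 give a stability condition on $\mathcal D$ with dense phases. It fails $(*)$ by Lemma 2.1. ∎

## 6. Proof of Theorem C

This section uses three further published results. An object $T$ is *silting* if it generates $\mathcal D$ as a thick subcategory and $\operatorname{Hom}(T,T[p])=0$ for all $p>0$.

**(T) Silting objects give algebraic hearts** [KY]. For a silting object $T$, put
$$\mathcal U=\{X:\operatorname{Hom}(T,X[p])=0\text{ for }p>0\},\qquad
\mathcal V=\{X:\operatorname{Hom}(T,X[p])=0\text{ for }p<0\}.$$
These form a bounded $t$-structure whose heart $\mathcal U\cap\mathcal V$ is algebraic.

**(D) Deformation** [Ba, Theorem 1.2]. For each $C>0$ there is $\rho>0$ with the following property. Suppose $\|[E]\|\le C|Z(E)|$ for all $\sigma$-semistable $E$. Then every path of central charges that starts at $Z$ and stays within distance $\rho$ of $Z$ lifts uniquely to a path in $\operatorname{Stab}(\mathcal D)$ starting at $\sigma$. This is the cited theorem for the form $C^2|Z(x)|^2-\|x\|^2$, with a Euclidean norm.

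**(E) Exchange graph** [AI, Theorem 1.2; KY, Theorems 6.1 and 7.12]. Any two algebraic hearts of $\mathcal D$ are related by a finite sequence of simple tilts through algebraic hearts.

### Proof of (1)

Suppose $\theta+\mathbb Z$ contains no HN phase of $I$, and rotate so that $\theta=0$. Choose $0<\eta<1/2$ smaller than the distance from these phases to $\mathbb Z$.

For $m\in\mathbb Z$, put $J_m=I^{>m}=I^{>m\pm\eta}$, and let $\mathcal D_m$ be the thick subcategory generated by $J_m$. By Lemma 4.1, the modules in $\mathcal D_m$ are exactly those in $\mathcal W_m$, and
$$\operatorname{mod}kQ\cap\mathcal P(>m-\eta)\ \subset\ \mathcal W_m\ \subset\ \mathcal P(>m-1+\eta).\tag{6.1}$$
In particular $\mathcal D_{m+1}\subset\mathcal D_m$. Also $\mathcal D_m=0$ for $m\gg0$, and $\mathcal D_m=\mathcal D$ for $m\ll0$.

By (P), we have $\mathcal D_m=\langle\mathcal D_{m+1},\mathcal C_m\rangle$, where $\mathcal C_m=\mathcal D_m\cap{}^\perp\mathcal D_{m+1}$. Let $T_m$ be a projective generator of the category of modules in $\mathcal C_m$. The object $T=\bigoplus_mT_m[-m]$ generates $\mathcal D$.

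For $E\in\mathcal W_l$ and $p>0$, consider
$$\operatorname{Hom}(T_m[-m],E[-l+p])=\operatorname{Ext}^{m-l+p}(T_m,E).\tag{6.2}$$
This vanishes for $m<l$ by semiorthogonality. For $m\ge l$ it vanishes by heredity, except possibly when $m=l$ and $p=1$. Taking $E=T_l$, which is rigid, shows that $T$ is silting. Let $\mathcal H=\mathcal U\cap\mathcal V$ be its algebraic heart.

We claim that
$$\mathcal P(>-\eta)\subset\mathcal U,\qquad\mathcal P(\le\eta)\subset\mathcal V.\tag{6.3}$$
The second inclusion holds because $T\in\mathcal P(>\eta-1)$ by (6.1). For the first, (6.1) and (6.2) reduce us to showing that $\operatorname{Ext}^1(T_l,E)=0$ for every module $E\in\mathcal P(>l-\eta)$.

Take the triangle $E'\to E\to E''$ with $E'\in\mathcal C_l$ and $E''\in\mathcal D_{l+1}$. Then
$$\operatorname{Ext}^1(T_l,E)\cong\operatorname{Hom}(T_l,E'[1])\cong\operatorname{Hom}(T_l,H^1E').$$
Moreover $H^1E'\cong H^0E''/B$, where $B$ is the image of $E\to H^0E''$.

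By Lemma 4.1, we can embed $H^0E''$ in some $J^0\in\operatorname{add}J_{l+1}$. The cone of the composite $E\to J^0$ lies in $\mathcal P(>l+1-\eta)$ and has $J^0/B$ as a summand. So $J^0/B\in\mathcal W_{l+1}$ by (6.1). Hence $B$, and then $H^1E'$, lie in $\mathcal W_{l+1}$. But $H^1E'$ also lies in $\mathcal C_l$, so it is zero. This proves (6.3).

Taking orthogonals in (6.3) gives $\mathcal V\subset\mathcal P(\le1-\eta)$ and $\mathcal U\subset\mathcal P(>\eta-1)$. These inclusions and (6.3) prove (1). ∎

### Proof of (2)

Since $\operatorname{Ph}(\sigma)$ is countable, we may rotate so that it contains no integer. Then $\operatorname{Im}Z>0$ on all nonzero objects of $\mathcal A=\mathcal P(0,1]$. Take $\mathcal H$ and $\eta$ as above, with $\theta=0$.

Let $\ell:K_0(\mathcal D)\to\mathbb Z$ be the length function of $\mathcal H$. Use the norm given by the sum of the absolute values of the coordinates in the basis of simple objects of $\mathcal H$. Put
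$$Z_s=Z+s\ell,\qquad s\ge0.$$
By (D), this ray lifts to a path $\sigma_s$ on a maximal interval $[0,s_0)$ with $s_0>0$.

*The heart is constant.* Let $\mathcal P_1,\mathcal P_2$ be slicings on this path at distance less than $1/2$. For $X\in\mathcal P_1(>0)$, take the triangle $A\to X\to B$ with $A\in\mathcal P_2(>0)$ and $B\in\mathcal P_2(\le0)$. Both $X$ and $A[1]$ lie in $\mathcal P_1(>0)$, so $B$ does too. Hence
$$B\in\mathcal P_1(0,\tfrac12)\cap\mathcal P_2(-\tfrac12,0].$$
The two central charges have the same imaginary part, which forces $B=0$. By symmetry, $\mathcal P_1(>0)=\mathcal P_2(>0)$. Thus every $\sigma_s$ has heart $\mathcal A$.

*A support estimate.* Let $E\in\mathcal A$ be $\sigma_s$-semistable. By (6.3) there is a triangle
$$F[1]\to E\to G,\qquad F,G\in\mathcal H.$$
Since $\mathcal H\subset\mathcal P(\eta-1,1-\eta]$, rotating this triangle shows that $F[1]\in\mathcal P(\eta,1]$ and $G\in\mathcal P(0,1-\eta]$. So it is a short exact sequence in $\mathcal A$.

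Put $c=\cot\pi\eta$, $y_1=\operatorname{Im}Z(F[1])$, $y_2=\operatorname{Im}Z(G)$ and $\mu=\operatorname{Re}Z_s(E)/(y_1+y_2)$. Semistability of $E$ and the phase bounds give
$$\mu y_1\le\operatorname{Re}Z_s(F[1])\le cy_1-s\ell(F),\qquad
\mu y_2\ge\operatorname{Re}Z_s(G)\ge-cy_2+s\ell(G).$$
Therefore
$$s\|[E]\|\le s\big(\ell(F)+\ell(G)\big)\le(c+|\mu|)(y_1+y_2)\le(c+1)|Z_s(E)|.\tag{6.4}$$

*Conclusion.* If $s_0$ were finite, (6.4) would give a uniform support constant on $[s_0/2,s_0)$. Then (D) would extend the path beyond $s_0$. Hence $s_0=\infty$.

Choose $C_0$ with $|\operatorname{Im}Z(x)|\le C_0\|x\|$ for all $x$. A $\sigma_s$-semistable object $E$ of phase in $[1/4,3/4]$ satisfies $|Z_s(E)|\le\sqrt2\,C_0\|[E]\|$. By (6.4), no such object exists once $s>\sqrt2\,C_0(c+1)$. For these $s$, the stability condition $\sigma_s$ satisfies $(*)$ by Lemma 2.1. ∎

### Proof of (3)

For an algebraic heart $\mathcal H$, let $U(\mathcal H)$ be the set of stability conditions with heart $\mathcal H$. It is a product of semiclosed half-planes [B2, Lemma 5.2], so it is connected. By (2), every connected component of $\operatorname{Stab}(\mathcal D)$ contains some $U(\mathcal H)$.

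Let $X$ be a simple object of $\mathcal H$. Choose a point of $U(\mathcal H)$ at which $X$ has phase $1/4$ and the other simple objects have phase $3/4$. Its rotated heart $\mathcal P(1/4,5/4]$ is generated by $X[1]$ and the objects of $\mathcal H$ with no nonzero map to $X$. This is the simple tilt of $\mathcal H$ at $X$. So algebraic hearts related by a simple tilt determine the same component. By (E), there is only one component. ∎

## References

[AI] T. Aihara and O. Iyama, *Silting mutation in triangulated categories*, J. London Math. Soc. 85 (2012).

[Ba] A. Bayer, *A short proof of the deformation property of Bridgeland stability conditions*, Math. Ann. 375 (2019); arXiv:1606.02169.

[B1] T. Bridgeland, *Stability conditions on triangulated categories*, Ann. of Math. 166 (2007).

[B2] T. Bridgeland, *Spaces of stability conditions*, Proc. Sympos. Pure Math. 80, Part 1 (2009).

[CB] W. Crawley-Boevey, *Exceptional sequences of representations of quivers*, CMS Conf. Proc. 14 (1993).

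[CP] J. Collins and A. Polishchuk, *Gluing stability conditions*, Adv. Theor. Math. Phys. 14 (2010).

[DHKK] G. Dimitrov, F. Haiden, L. Katzarkov and M. Kontsevich, *Dynamical systems and categories*, Contemp. Math. 621 (2014); arXiv:1307.8418.

[DK1] G. Dimitrov and L. Katzarkov, *Non-semistable exceptional objects in hereditary categories*, arXiv:1311.7125.

[DK2] G. Dimitrov and L. Katzarkov, *Some new categorical invariants*, arXiv:1602.09117.

[GL] W. Geigle and H. Lenzing, *Perpendicular categories with applications to representations and sheaves*, J. Algebra 144 (1991).

[HR] D. Happel and C. M. Ringel, *Tilted algebras*, Trans. Amer. Math. Soc. 274 (1982).

[KV] B. Keller and D. Vossieck, *Aisles in derived categories*, Bull. Soc. Math. Belg. Sér. A 40 (1988).

[KY] S. Koenig and D. Yang, *Silting objects, simple-minded collections, t-structures and co-t-structures for finite-dimensional algebras*, Doc. Math. 19 (2014).

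[Li] C. Li, *A real reduction of the manifold of Bridgeland stability conditions*, arXiv:2506.21995.

[M] E. Macrì, *Stability conditions on curves*, Math. Res. Lett. 14 (2007).

[OW] T. Otani and D. Wu, *Stability conditions and algebraic hearts for acyclic quivers*, arXiv:2510.08961 (October 2025).

[QW] Y. Qiu and J. Woolf, *Contractible stability spaces and faithful braid group actions*, Geom. Topol. 22 (2018).

[R1] C. M. Ringel, *Finite dimensional hereditary algebras of wild representation type*, Math. Z. 161 (1978).

[R2] C. M. Ringel, *The regular components of the Auslander–Reiten quiver of a tilted algebra*, Chinese Ann. Math. Ser. B 9 (1988).

[S] H. Strauss, *On the perpendicular category of a partial tilting module*, J. Algebra 144 (1991).

[SvR] D. Stanley and A.-C. van Roosmalen, *t-structures for hereditary categories*, arXiv:1202.4803.
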